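\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=0.85in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\e}{\varepsilon}
\renewcommand{\d}{\delta}
\newcommand{\vs}{\varsigma}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\jx}{\langle x\rangle}
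\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\argmin}{arg\,min}

\begin{document}

\title{Small Nonlinear Price Impact in Several Dimensions:\\ a Two-Term Expansion and Asymptotically Optimal Strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We expand the value of a multidimensional consumption and investment problem with a small price impact of order $\alpha\in(0,1]$. The market may be non-Markovian and incomplete, the trading cost may be any positive, convex and homogeneous function, and all hypotheses bear on the frictionless problem and on the cost. For regular coefficients, the utility loss consists of an ergodic term of order $\e^{2\alpha/(3+\alpha)}$, a term of order $\e^{\alpha/(1+\alpha)}$ due to setting up and unwinding the portfolio, and a remainder of order $\e^{\chi}$ for every $\chi<3\alpha/(3+\alpha)$. This gives the exact size of the error in the expansion of Bayraktar, Cay\'e and Ekren. We also prove that the trading rule they conjectured is asymptotically optimal, and we show by an example that some integrability hypothesis is necessary.
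\end{abstract}

\noindent\textbf{Mathematics Subject Classification (2020):} 91G10, 93E20, 35B25.

\medskip
\noindent\textbf{Keywords:} non-linear price impact, portfolio choice, asymptotic expansion, ergodic control, boundary layers.

\tableofcontents

\section{Introduction}

An investor who trades quickly moves prices against herself. In the model of Almgren \cite{A} the price moves by a power $\alpha$ of the trading rate, and estimates usually place $\alpha$ below one. Portfolio choice with such a friction rarely has an explicit solution, so one expands its value in a small parameter $\e$ that measures the impact.

With one risky asset, the leading term was found by Guasoni and Weber \cite{GW} in the Black--Scholes model, and by Cay\'e, Herdegen and Muhle-Karbe \cite{CHM} for general It\^o dynamics. With several assets and linear impact, it was found by Moreau, Muhle-Karbe and Soner \cite{MMKS}, using the homogenization method of \cite{ST,PST}. For the related tracking problem, Cai, Rosenbaum and Tankov \cite{CRT1,CRT2} proved lower bounds in probability and showed that feedback strategies attain them in many examples. Nutz and Voss \cite{NV} recently obtained sharp orders of convergence for quadratic tracking, with and without a terminal constraint.

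The closest work is that of Bayraktar, Cay\'e and Ekren \cite{BCE}, who consider several assets and $\alpha\in(0,1)$ in a Markovian market. With $m=1+1/\alpha$ and $m^*=1/(3m-2)$, their Theorem 3.1 states that
\begin{equation}\label{eq:BCE}
V^\e=V^0-\e^{2m^*}u+o(\e^{2m^*})
\end{equation}
when the investor starts from the frictionless optimal position. The theorem is conditional. It assumes that $V^\e$ is a viscosity solution of its dynamic programming equation, that $(V^0-V^\e)/\e^{2m^*}$ is locally bounded, that the first corrector is smooth in its parameters and has a Hessian of prescribed growth, and that the semilimits lie in a comparison class. These hypotheses are checked in \cite{BCE} for the Black--Scholes model, risk aversion $R<1$, and one impact function for which the corrector separates into one-dimensional functions. Other impact functions are left open there, as is the optimality of the feedback rule that the corrector suggests.

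In this article we remove these four hypotheses and find the next term. For It\^o market data with enough moments, we prove that for every $\chi<3m^*$ and every admissible initial position $h$,
\begin{equation}\label{eq:intro}
V^\e(h)=V^0-\e^{2m^*}u-\e^{1/m}\big(I_0^+(h)+\E[I_T^-(0)]\big)+O(\e^\chi).
\end{equation}
Here $I^+$ and $I^-$ are the values of two deterministic execution problems with state constraints. Since $2m^*<1/m<3m^*$ for $\alpha<1$ and $\E[I^-_T(0)]>0$, the error in \eqref{eq:BCE} is exactly of order $\e^{1/m}$. For square-root impact the three exponents are $2/7$, $1/3$ and $3/7$, so the new term is smaller than the leading one only by a factor of order $\e^{1/21}$. The result covers every $R\ne1$, non-Markovian and incomplete markets, and costs that are neither smooth, symmetric nor strictly convex. We also prove that the feedback rule of \cite{BCE}, completed by a set-up phase and a liquidation phase, attains \eqref{eq:intro}.

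Our hypotheses are not implied by those of \cite{BCE}: we ask for bounded market coefficients, and for H\"older continuity and moments of the data. These conditions can be checked without solving the frictional problem. Without the moments we still prove one of the two inequalities in \eqref{eq:BCE}, and we show that the other one can fail even when $u$ is finite. As in \cite{BCE}, the frictionless portfolio must lie inside the no-shorting, no-borrowing region and must have a nondegenerate covariance. We do not claim that the exponent $3m^*$ is optimal.

The proof does not take viscosity limits of $V^\e$. The classical verification identity writes the utility loss as a tracking cost, which we estimate path by path, a point of view taken from \cite{CRT1}. As in \cite{BCE}, the corrector also serves as a Lyapunov function. The main new ingredient is that the corrector depends on the data in a Lipschitz way, with constants that are polynomial in the ellipticity bounds. This allows us to average the corrector over a short time window, so that we never differentiate it in the market variables. Continuous dependence estimates for other ergodic Bellman equations appear in \cite{M,GM}. Ours rests on convexity.

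Section~\ref{s:model} describes the model. Section~\ref{s:main} states the results and Section~\ref{s:ex} applies them to specific impact functions. Section~\ref{s:rem} collects the estimates that are used in Section~\ref{s:proof} to prove the main results. The corrector equation is studied in the Appendix.

\subsection{Notation}
We write $x\times y$ for the componentwise product of two vectors, $\jx=1+|x|$ and $|x|_Q^2=x^\top Qx$. The simplex is $\Delta=\{\eta\in\R_+^d:\sum_i\eta_i\le1\}$. For a positively homogeneous function $G$ we set $\|G\|=\max_{|\theta|=1}|G(\theta)|$. The quadratic variation of $\cM$ is $[\cM]$. Throughout, $\alpha\in(0,1]$ and
\[
p=1+\alpha,\qquad m=1+\frac1\alpha,\qquad m^*=\frac1{3m-2},\qquad \d=\e^{m^*},\qquad \vs=\e^{1/m}.
\]
Thus $\e^\alpha=\d^{2+p}=\vs^p$, and $\vs=\d^{3-2/m}\le\d^2$ for $\e\le1$.

\section{The Model}\label{s:model}

\subsection{The Merton Problem Without Friction}
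We work on a filtered probability space that satisfies the usual conditions, has trivial $\cF_0$, and carries an $n$-dimensional Brownian motion $B$ with $n\ge d$. A bank account pays the rate $r$, and $d$ risky assets have prices
\[
dS^j_t=S^j_t(\mu^j_t\,dt+\sigma^j_t\cdot dB_t),\qquad S_0^j>0.
\]
The matrix $\sigma$ has rows $\sigma^j$. The investor has initial wealth $w>0$, horizon $T$, and utility $U(x)=x^{1-R}/(1-R)$ with $R>0$, $R\neq1$. We describe the frictionless solution by its opportunity process $g$ (see \cite{N}) and its portfolio weights $\pi$.

\begin{assumption}\label{a:fr}
The processes $r,\mu,\sigma$ are bounded and progressively measurable, and $\sigma\sigma^\top$ is positive definite. There are It\^o processes $g$ and $\pi$, with $g$ bounded and bounded away from zero and $\pi$ valued in the interior of $\Delta$, such that $g_T=1$ and
\begin{equation}\label{eq:g}
\frac{dg_t}{g_t}=-\Big((1-R)\big(r_t+\tfrac R2|\sigma_t^\top\pi_t|^2\big)+Rg_t^{-1/R}\Big)dt+\zeta_t\cdot dB_t,
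\qquad R\sigma_t\sigma_t^\top\pi_t=\mu_t-r_t\one+\sigma_t\zeta_t .
\end{equation}
\end{assumption}

In a Markovian market, \eqref{eq:g} is the Hamilton--Jacobi--Bellman equation for the value function $g(t,s)U(w)$, together with its first order condition. The frictionless value is $V^0=g_0U(w)$. The optimal wealth and numbers of shares are given by
\[
\frac{dW^0_t}{W^0_t}=(r_t-g_t^{-1/R})dt+\pi_t\cdot\big((\mu_t-r_t\one)dt+\sigma_tdB_t\big),\quad W_0^0=w,\qquad H^{0,j}_t=\frac{\pi^j_tW^0_t}{S^j_t}.
\]
We write $dH^0_t=\mu^H_tdt+\Gamma_tdB_t$ and $A_t=\Gamma_t\Gamma_t^\top$. The matrix $A$ is called $c^{h^0}$ in \cite{BCE}. Finally, let
\[
\cK_t=\{z\in\R_+^d:\ z\cdot S_t\le W^0_t\}.
\]

\subsection{The Merton Problem with Price Impact}
Trading at the rate $\theta_t=\dot H_t$ costs $\e^\alpha G_t(\theta_t)$ per unit of time. The model of \cite{BCE}, with execution price $S_t+f(S_t,\e\theta_t)$, is the case $G_t(\theta)=\theta\cdot f(S_t,\theta)$.

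\begin{assumption}\label{a:G}
The cost $G_t(\theta)$ is progressively measurable. In $\theta$ it is convex, positively homogeneous of degree $p$, and positive away from the origin.
\end{assumption}

Start from a position $H_0=h\in\cK_0$. A consumption rate $c\geq0$ and a trading rate $\theta$, progressively measurable with $\int_0^T(c_t+G_t(\theta_t)+|\theta_t|)dt<\infty$, produce the marked-to-market wealth
\[
dW_t=\big(r_tW_t-c_t-\e^\alpha G_t(\theta_t)\big)dt+(H_t\times S_t)\cdot\big((\mu_t-r_t\one)dt+\sigma_tdB_t\big),\qquad W_0=w.
\]
The cash balance $W^c=W-H\cdot S$ satisfies
\begin{equation}\label{eq:cash}
dW^c_t=\big(r_tW^c_t-c_t-\e^\alpha G_t(\theta_t)-\theta_t\cdot S_t\big)dt.
\end{equation}
As in \cite{BCE}, the pair $(c,\theta)$ is \emph{admissible} if $H\in\R^d_+$ and $W^c\ge0$ at all times, and only cash can be consumed at time $T$. The value is
\[
V^\e(h)=\sup_{(c,\theta)\text{ admissible}}J^\e(c,\theta),\qquad J^\e(c,\theta)=\E\Big[\int_0^TU(c_t)dt+U(W^c_T)\Big].
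\]

\begin{assumption}\label{a:mom}
The matrix $A$ is positive definite. For some $\beta\in(0,\frac12]$, the following random variables have finite moments of all orders:
\begin{enumerate}
\item[(i)] the suprema over $[0,T]$ of $|\mu^H|$, $|\Gamma|$, $|A^{-1}|$, $|(\sigma\sigma^\top)^{-1}|$, $1/\dist(\pi,\partial\Delta)$, $\|G\|$ and $\|1/G\|$;
\item[(ii)] for each $\beta'<\beta$, the $\beta'$-H\"older seminorms on $[0,T]$ of $g$, $\sigma\sigma^\top$, $A$ and $G$, the last one in the norm $\|\cdot\|$.
\end{enumerate}
\end{assumption}

\begin{remark}\label{r:markov}
By Kolmogorov's criterion, (ii) holds with $\beta=\frac12$ for It\^o processes whose coefficients have suprema with all moments. In the Markovian model of \cite{BCE}, Assumption~\ref{a:mom} holds with $\beta=\frac12$ if the quantities in (i), and the local Lipschitz constants in $(t,s)$ of the functions in (ii), are bounded by powers of $w+1/w+\sum_j(s_j+1/s_j)$, and likewise the local Lipschitz constant of $A$ in $w$.
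\end{remark}

\section{Main Results}\label{s:main}

\subsection{The Corrector Equations}
For $K\ge2$, let $\cP_K$ be the set of triples $(Q,A,L)$ with the following properties. The matrices $Q$ and $A$ are symmetric with eigenvalues in $[1/K,K]$. The function $L$ is convex and positively homogeneous of degree $p$, and $K^{-1}|v|^p\le L(v)\le K|v|^p$. Given such a triple, define
\[
\cH(q)=\sup_{v\in\R^d}\{-q\cdot v-L(v)\},\qquad F[\phi](x)=\tfrac12|x|_Q^2-\cH(D\phi(x))+\tfrac12\Tr(AD^2\phi(x)).
\]
The first corrector equation is $F[\varpi]=a$, where the function $\varpi$ and the constant $a$ are both unknown.

\begin{prop}\label{p:cor}
There is a constant $C$, depending only on $d$ and $\alpha$, with the following properties.
\begin{enumerate}
\item[(i)] For each triple in $\cP_K$ there is exactly one pair $(\varpi,a)$ such that $\varpi\in C^2(\R^d)$ is convex, $\min\varpi=0$ and $F[\varpi]=a$. It satisfies $0<a\le K^C$ and
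\begin{equation}\label{eq:growth}
K^{-C}|x|^{1+\frac2m}-K^C\le\varpi\le K^C\jx^{1+\frac2m},\qquad |D\varpi|\le K^C\jx^{\frac2m},\qquad|D^2\varpi|\le K^C\jx^2.
\end{equation}
\item[(ii)] If two triples in $\cP_K$ satisfy $|Q-Q'|+|A-A'|+\|L-L'\|\le\kappa$, then
\[
|a-a'|+|\varpi(x)-\varpi'(x)|+|D\varpi(x)-D\varpi'(x)|\le K^C\kappa\,\jx^4 .
\]
Moreover, $\varpi$ depends continuously on the triple in $C^2_{\rm loc}(\R^d)$.
\end{enumerate}
\end{prop}

Existence and uniqueness for such equations are known under smoothness or structure conditions on $\cH$, see \cite{I,BM}. The Appendix gives a full proof, because we need the dependence on $K$ and part (ii). If $L$ is even, then so is $\varpi$, and hence $\varpi(0)=0$.

We apply the proposition to the triple $(Q_t,A_t,L_t)$, where
\[
Q_t=Rg_t(W^0_t)^{-1-R}\diag(S_t)\,\sigma_t\sigma_t^\top\diag(S_t),\qquad L_t=g_t(W_t^0)^{-R}G_t,
\]
and write $\cH_t$, $F_t$, $\varpi_t$, $a_t$ for the resulting objects. This is the first corrector equation of \cite{BCE} along the frictionless optimum. In place of their second corrector equation we use its Feynman--Kac representation
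\[
u=\E\Big[\int_0^Ta_t\,dt\Big].
\]
The second order term involves the values of two deterministic problems. For $z\in\cK_t$, let
\begin{equation}\label{eq:I}
I^\pm_t(z)=\inf\Big\{\int_0^\infty\Big(\tfrac12|Z_s-H^0_t|^2_{Q_t}+L_t(\pm\dot Z_s)\Big)ds:\ Z_0=z,\ Z_s\in\cK_t\text{ for all }s\Big\},
\end{equation}
where $Z$ ranges over locally absolutely continuous paths. Thus $I^+_0(h)$ is the cost of moving from $h$ to the target, and $I^-_T(0)$ is the cost of moving from the target to a pure cash position. Clearly $I^\pm_t(z)>0$ unless $z=H^0_t$.

\subsection{The Main Result}

\begin{thm}\label{t:main}
Let Assumptions~\ref{a:fr}, \ref{a:G} and~\ref{a:mom} hold. Then $u$ and $\E[I_T^-(0)]$ are positive and finite, and for every $\chi<(2+2\beta)m^*$,
\begin{equation}\label{eq:main}
V^\e(h)=V^0-\e^{2m^*}u-\e^{1/m}\big(I^+_0(h)+\E[I^-_T(0)]\big)+O(\e^\chi)
\end{equation}
as $\e\downarrow0$, uniformly in $h\in\cK_0$.
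\end{thm}

\begin{remark}
(i) For $\alpha<1$, the theorem gives \eqref{eq:BCE} with a rate, for every $\beta>0$ and every initial position. If $\beta>\frac12-\frac1m$, and in particular if $\beta=\frac12$, the remainder is $o(\e^{1/m})$. The error in \eqref{eq:BCE}, where $h=H_0^0$, is then equivalent to $-\e^{1/m}\E[I^-_T(0)]$.

(ii) For $\alpha=1$ both corrections have order $\e^{1/2}$. The dependence on the initial position then corresponds to the eikonal equation of \cite{MMKS}. Full liquidation is set aside in \cite[Remark 2.4]{MMKS}.
\end{remark}

To describe the strategies, we attach to any pair of controls the processes
\begin{equation}\label{eq:MX}
M_t=\frac{W_t}{W^0_t},\qquad X_t=\frac{H_t-M_tH^0_t}{\d}.
\end{equation}
Note that $M_tH^0_t$ is the frictionless target at the investor's actual wealth. For $\iota\in[0,\d]$, consider the feedback rule
\begin{equation}\label{eq:fb}
\theta_t=\frac1\d\argmin_{v\in\R^d}\big\{L_t(v)+v\cdot q_t+\iota|v|^2\big\},\qquad q_t=M_t^{3m^*}D\varpi_t\big(X_t/M_t^{1+m^*}\big).
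\end{equation}
By scaling, the corrector at wealth $W_t$ is $x\mapsto M_t^{1-R+4m^*}\varpi_t(x/M_t^{1+m^*})$. Therefore \eqref{eq:fb} with $\iota=0$ is exactly the rule proposed after Theorem 3.1 in \cite{BCE}. A positive $\iota$ serves only to make the feedback locally Lipschitz for every cost.

\begin{thm}\label{t:strat}
Let the assumptions of Theorem~\ref{t:main} hold, let $\chi<(2+2\beta)m^*$, and let $\iota\in(0,\d]$. There are admissible strategies $(c^\e,\theta^\e)$, deterministic times $t_1\to0$ and $t_2\to T$, and stopping times $\rho\le T$, such that:
\begin{enumerate}
\item[(i)] $c^\e=g^{-1/R}W$ on $[0,\rho]$, and $\theta^\e$ is given by \eqref{eq:fb} on $[t_1,t_2\wedge\rho]$;
\item[(ii)] $\P(\rho<T)=O(\e^k)$ for every $k$;
\item[(iii)] $J^\e(c^\e,\theta^\e)=V^\e(h)-O(\e^\chi)$.
\end{enumerate}
The same holds with $\iota=0$ whenever the closed-loop equations have a solution up to $t_2\wedge\rho$. This is the case if the gradient of the convex conjugate of $G_t$ is locally Lipschitz, uniformly in $t$ for almost every path.
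\end{thm}

It is natural to ask whether \eqref{eq:BCE} holds with no integrability assumption, or at least whenever $u<\infty$. Half of it does and the other half does not.

\begin{prop}\label{p:sharp}
(i) Let Assumptions~\ref{a:fr} and~\ref{a:G} hold, and let the random variables in Assumption~\ref{a:mom} be merely finite almost surely. Then, for every $h\in\cK_0$,
\[
\liminf_{\e\downarrow0}\e^{-2m^*}\big(V^0-V^\e(h)\big)\ge u\in(0,\infty].
\]
(ii) Consider a Black--Scholes market with $d=1$, $\pi\in(0,1)$ and $G_t(\theta)=k_t|S_t\theta|^p$. If $k_t=\exp(S_t)$, then $u=\infty$. If $k_t=(T-t+\exp(-S_t))^{-1}$, then $u<\infty$. In both cases $\e^{-2m^*}(V^0-V^\e(h))\to\infty$.
\end{prop}

The first cost belongs to the model of \cite{BCE}, so their local boundedness hypothesis does not follow from their assumptions on the market and the impact. The second cost is a smooth function of $(t,s)\in[0,T]\times(0,\infty)$.

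\subsection{Factorization for Black--Scholes Markets}
Let $r,\mu,\sigma$ be constant, with $\pi=R^{-1}(\sigma\sigma^\top)^{-1}(\mu-r\one)$ in the interior of $\Delta$. Then $g$ is deterministic and $\zeta=0$. With the positive definite matrix $P=\diag(\pi)-\pi\pi^\top$, we have
\[
A_t=(W^0_t)^2\diag(S_t)^{-1}P\sigma\sigma^\top P\diag(S_t)^{-1}.
\]
So Assumption~\ref{a:fr} holds, and Assumption~\ref{a:mom} is a condition on the cost alone. Also $\E[(W^0_t)^k]=w^k\mathsf m_k(t)$, where
\[
\mathsf m_k(t)=\exp\Big(k\int_0^t\Big(r+\big(R+\tfrac{k-1}2\big)|\sigma^\top\pi|^2-g_s^{-1/R}\Big)ds\Big).
\]

\begin{cor}\label{c:BS}
Suppose in addition that $G_t(\theta)=\tilde G(S_t\times\theta)$ for a deterministic $\tilde G$ as in Assumption~\ref{a:G}. Let $\lambda$ be the constant of Proposition~\ref{p:cor} for the triple $(R\sigma\sigma^\top,P\sigma\sigma^\top P,\tilde G)$. Define $\tilde I^\pm$ by \eqref{eq:I} with $(R\sigma\sigma^\top,\tilde G,\pi,\Delta)$ in place of $(Q_t,L_t,H_t^0,\cK_t)$. Then, for every $\chi<3m^*$,
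\begin{align*}
V^\e(h)=g_0U(w)&-w^{1-R}(\e w)^{2m^*}\lambda\int_0^Tg_t\,\mathsf m_{1-R+2m^*}(t)\,dt\\
&-w^{1-R}(\e w)^{1/m}\Big(g_0\tilde I^+\Big(\frac{h\times S_0}w\Big)+\mathsf m_{1-R+1/m}(T)\,\tilde I^-(0)\Big)+O(\e^\chi).
\end{align*}
\end{cor}

\begin{proof}
As in \cite[Proposition 3.1]{BCE}, the change of variables $x\mapsto x\times S_t/(W^0_t)^{1+m^*}$ gives $a_t=\lambda g_t(W_t^0)^{1-R+2m^*}$. Passing to portfolio weights in \eqref{eq:I} and rescaling time by $(W^0_t)^{1/m}$ gives $I_t^\pm(z)=g_t(W^0_t)^{1-R+1/m}\tilde I^\pm(z\times S_t/W^0_t)$. Now apply Theorem~\ref{t:main} with $\beta=\frac12$.
\end{proof}

\section{Examples of Impact Functions}\label{s:ex}

We stay in the Black--Scholes market and put $\mathfrak S=(\sigma\sigma^\top)^{1/2}$. In all the examples Theorem~\ref{t:main} holds with $\beta=\frac12$, and Theorem~\ref{t:strat} holds with $\iota=0$.

\begin{example}
Let $\tilde G(v)=\frac kp|\mathfrak Sv|^p$ with $k>0$, and put $k_*=(mRk^{m-1}/2)^{1/m}$. For a path $Z$ and $y=|\mathfrak S(Z-\pi)|$, Young's inequality gives $\frac R2y^2+\tilde G(\dot Z)\ge k_*y^{2/m}|\dot y|$. Equality is attained by moving at the right speed along the segment to $\pi$, which lies in $\Delta$. Hence
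\[
\tilde I^\pm(\eta)=\frac{m\,k_*}{m+2}\,|\mathfrak S(\eta-\pi)|^{1+2/m}.
\]
\end{example}

\begin{example}
The cost $\tilde G(v)=\frac kp\sum_j|(\mathfrak Sv)_j|^p$ is the one treated in \cite[Theorem 4.1]{BCE}, for $R<1$. Corollary~\ref{c:BS} extends that theorem to $R>1$ and adds the second term. The computation above, coordinate by coordinate, gives
\[
\tilde I^-(0)\ge\frac{m\,k_*}{m+2}\sum_j|(\mathfrak S\pi)_j|^{1+2/m}.
\]
Equality holds if the unconstrained optimal path stays in $\Delta$, for instance if $\mathfrak S$ is diagonal.
\end{example}

\begin{example}
Let $G_t(\theta)=\sum_jk_j(S^j_t)^{\nu}|\theta_j|^p$ with $k_j>0$ and $\nu\in\R$. The values $\nu=p$, $0$ and $1$ give the impact functions left open in \cite[Section 4.2]{BCE}. Assumption~\ref{a:mom} holds for all of them and for any correlation matrix, because geometric Brownian motions have moments of all positive and negative orders.
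\end{example}

\section{The Remainder Estimates}\label{s:rem}

\subsection{Conventions}
Fix a small $\gamma\in(0,\beta)$ and set
\[
N=\d^{-\gamma},\qquad\kappa=\d^{2\beta}\ge\d,\qquad\tau=N^4\d^2.
\]
Let $K_t$ be the maximum of $2$ and of the following quantities, computed over $[0,t]$:
\begin{itemize}
\item the suprema in Assumption~\ref{a:mom}(i), and those of $(S^j)^{\pm1}$, $(W^0)^{\pm1}$, $|H^0|$, $|Q^{\pm1}|$, $|A|$, $\|L\|$ and $\|1/L\|$;
\item the $(\beta-\gamma)$-H\"older seminorms of $Q$, $A$ and $L$;
\item the $(\frac12-\gamma)$-H\"older seminorms of $S$, $W^0$ and $H^0$.
\end{itemize}
The process $K$ is adapted and increasing, and $K_T$ has moments of all orders.

We write $x\lesssim y$ if $x\le N^Cy$ for all small $\e$, where $C$ does not depend on $\gamma$, $\e$, $h$, the strategy or the sample point. We write $\cO(y)$ for a quantity whose absolute value is $\lesssim y$. Only finitely many exponents $C$ occur, and we take $\gamma$ so small that $N^C\kappa\to0$ for each of them. On $\{K_t\le N\}$, over any interval of length $2\tau$ in $[0,t]$, the processes $Q,A,L$ vary by $\cO(\kappa)$ and the processes $S,W^0,H^0$ vary by $\cO(\d)$.

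An event is \emph{negligible} if its probability is $O(\d^k)$ for every $k$, uniformly in $h$ and in the strategy. The event $\{K_T>N\}$ is negligible. So is the event in the exponential inequality
\begin{equation}\label{eq:exp}
\P\big(|\cM_t|>Ns\text{ and }[\cM]_t\le s^2\text{ for some }t\big)\le2\exp(-N^2/2),
\end{equation}
which holds for every constant $s>0$ and every continuous local martingale $\cM$ starting at zero.

\subsection{The Utility Loss}
In the supremum that defines $V^\e$, we may restrict ourselves to strategies with $J^\e>-\infty$ and $W>0$ on $[0,T]$. Indeed, mix any admissible strategy with the strategy $(0,0)$, giving the latter a weight $\nu$. By \eqref{eq:cash} and the convexity of $G$, the mixture is admissible and has positive wealth. Its value is at least $(1-\nu)^{1-R}$ times the original value.

For such a strategy, let $\eta=H\times S/W$, $y=g^{1/R}c/W$ and $j(y)=y-1-U(y)+U(1)\ge0$. Define the loss rate $\ell$ and the accumulated loss $\Lambda$ by
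\begin{align}
\ell&=gW^{1-R}\Big(\tfrac R2|\sigma^\top(\eta-\pi)|^2+\e^\alpha G(\theta)/W+g^{-1/R}j(y)\Big)\notag\\
&=\tfrac12M^{-1-R}|H-MH^0|_Q^2+M^{-R}\e^\alpha L(\theta)+g^{1-1/R}W^{1-R}j(y),\qquad\Lambda_t=\int_0^t\ell_s\,ds.\label{eq:ell}
\end{align}

\begin{lemma}\label{l:id}
For every stopping time $\rho\le T$, we have $V^0=\E[\int_0^\rho U(c_t)dt+g_\rho U(W_\rho)+\Lambda_\rho]$. In particular,
\[
V^0-J^\e(c,\theta)=\E[\bar\Lambda],\qquad\text{where }\bar\Lambda=\Lambda_T+U(W_T)-U(W^c_T)\ge0.
\]
\end{lemma}

\begin{proof}
By It\^o's formula and \eqref{eq:g}, the process $g_tU(W_t)+\int_0^tU(c_s)ds+\Lambda_t$ is a local martingale. The last two terms are monotone, and $\int_0^TU(c_s)ds$ is integrable if $R>1$. It therefore suffices to show that $W^{1-R}$ is of class (D). For $R<1$ this holds because $\eta$ and the coefficients are bounded, so that $\sup_t W_t$ has all moments. For $R>1$, the process $\exp(-Ct)W_t$ is a supermartingale for a constant $C$. Jensen's inequality then gives $W_\rho^{1-R}\le C'\E[W_T^{1-R}|\cF_\rho]$, and $W_T^{1-R}$ is integrable because $J^\e>-\infty$.
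\end{proof}

It\^o's formula also gives $dM=M(\mu^Mdt+\sigma^M\cdot dB)$, where
\[
\sigma^M=\sigma^\top(\eta-\pi),\qquad\mu^M=(\eta-\pi)\cdot(\mu-r\one-\sigma\sigma^\top\pi)-g^{-1/R}(y-1)-\e^\alpha G(\theta)/W.
\]
We have $|y-1|\le C(j(y)^{1/2}+j(y))$. Hence, whenever $K_t\le N$ and $|\log M_t|\le1$,
\begin{equation}\label{eq:Mcoef}
|\sigma^M_t|^2\lesssim\ell_t,\qquad|\mu^M_t|\lesssim\ell_t^{1/2}+\ell_t.
\end{equation}

\begin{lemma}\label{l:M}
Let $\lambda\in(0,\d]$ be deterministic. On $\{K_T\le N\}$, outside an event of probability at most $2\exp(-N^2/2)$, we have $|\log M_t|\lesssim\sqrt\lambda$ for all $t$ such that $\Lambda_t\le\lambda$. Of the bounds in $\{K_T\le N\}$, only those on $(W^0)^{\pm1}$ and $(\sigma\sigma^\top)^{-1}$ are needed.
\end{lemma}

\begin{proof}
Stop when $|\log M|$ reaches $1$ or $\Lambda$ exceeds $\lambda$. Until then, by \eqref{eq:Mcoef} and the Cauchy--Schwarz inequality, the finite variation part of $\log M$ is $\cO(\sqrt\lambda)$ and its quadratic variation is $\cO(\lambda)$. By \eqref{eq:exp}, $|\log M|\lesssim\sqrt\lambda$ up to that time. In particular the level $1$ is not reached first.
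\end{proof}

\subsection{The Boundary Layers}
For a path $Z$ defined on an interval, we integrate over that interval and set
\[
\cE_t(Z)=\int\Big(\tfrac12|Z_s-H^0_t|^2_{Q_t}+\e^\alpha L_t(\dot Z_s)\Big)ds.
\]
Since $\e^\alpha=\vs^p$, the infimum of $\cE_t$ over $\cK_t$-valued paths on $[0,\infty)$ that start at $z$ is $\vs I^+_t(z)$.

\begin{lemma}\label{l:layer}
On $\{K_t\le N\}$ the following statements hold.
\begin{enumerate}
\item[(i)] $I_t^\pm(z)\lesssim1$ and $|I^\pm_t(z)-I^\pm_t(z')|\lesssim|z-z'|$ for $z,z'\in\cK_t$.
\item[(ii)] Every $\cK_t$-valued path on an interval of length $\tau$ that starts at $z$ satisfies $\cE_t(Z)\ge\vs I_t^+(z)-\cO(\d^4)$. One such path ends at $H^0_t$ and satisfies $\cE_t(Z)\le\vs I_t^+(z)+\cO(\d^4)$. The same holds for $I^-_t$, with start and end exchanged.
\item[(iii)] Let $Z$ be a path on an interval of length at most $2\tau$. Define $\cE'(Z)$ like $\cE_t(Z)$, with data $(Q'_s,L'_s,H'_s)$ such that $|Q'_s-Q_t|+\|L'_s-L_t\|\lesssim\kappa$ and $|H'_s-H^0_t|\lesssim\d$. Then
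\[
|\cE'(Z)-\cE_t(Z)|\lesssim\kappa\big(\d^2+\min\{\cE'(Z),\cE_t(Z)\}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The set $\cK_t$ is convex and has diameter $\cO(1)$. Moving from $z$ to $z'$ along a segment at unit speed costs $\cO(|z-z'|)$ in \eqref{eq:I}, and $I^\pm_t(H^0_t)=0$.

(ii) Move the origin to $H^0_t$ and drop the index $t$. Given $Z$ on $[0,\tau]$, put $\hat Z=(1-\omega)Z$, where $\omega_s=\min\{1,\d^2\exp(s/(N^3\d^2))\}$. This path stays in $\cK$ and vanishes on $[\tau/2,\tau]$. While $\omega<1$, its velocity is a convex combination of $\dot Z$ and $-Z/(N^3\d^2)$, with weights $1-\omega$ and $\omega$. Since $1<p\le2$,
\[
\e^\alpha L\big(-Z/(N^3\d^2)\big)\le N^{1-3p}\d^{2-p}|Z|^p\le N^{-2}(\d^2+|Z|^2)\le\d^2+\tfrac12|Z|^2_Q.
\]
By convexity, the integrand of $\cE(\hat Z)$ exceeds that of $\cE(Z)$ by at most $\d^2$. Now precede $\hat Z$ by the segment from $z$ to $\hat Z_0=(1-\d^2)z$, run in time $\vs\d^2$ at a cost $\cO(\vs\d^2)$. We obtain a path that starts at $z$, reaches the target before time $\tau$, and costs at most $\cE(Z)+\cO(\d^4)$. Extending it by a constant proves the first claim. Applying the construction to a nearly optimal path on $[0,\infty)$, restricted to $[0,\tau]$, proves the second. For $I^-$, reverse time.

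(iii) For vectors $x,x'$ we have $\big||x+x'|^2_Q-|x|_Q^2\big|\le\kappa|x|^2_Q+2|x'|_Q^2/\kappa$, and $\d^2/\kappa\le\kappa$. So the two integrands differ by $\cO(\kappa)$ times one plus the integrand of $\cE_t$. Integrating gives the bound with $\cE_t(Z)$ on the right. Since $N^C\kappa\le\frac12$, the bound with $\cE'(Z)$ follows.
\end{proof}

We use (iii) in two situations, always with $K\le N$ at the times involved. The first is $\cE'(Z)=\cE_{t'}((1-b)Z)$, where $|t'-t|\le2\tau$ and $0\le b\lesssim\d$. The second is $Z=H$, with $\cE'(H)$ the integral of the first two terms of \eqref{eq:ell} over times within $2\tau$ of $t$ at which $|\log M|\lesssim\d$.

\subsection{The Averaged Corrector}
For $t\ge\d^2$, define
\[
\psi_t(x)=\frac1{\d^2}\int_{t-\d^2}^t\varpi_s(x)\,ds.
\]
By Proposition~\ref{p:cor}, this random field is adapted, $C^1$ in $t$ and $C^2$ in $x$. On $\{K_t\le N\}$ it satisfies \eqref{eq:growth} with $K=N$.

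\begin{lemma}\label{l:psi}
On $\{K_t\le N\}$,
\begin{equation}\label{eq:psi}
\d^2|\partial_t\psi_t|+|D\psi_t-D\varpi_t|+|F_t[\psi_t]-a_t|\lesssim\kappa\jx^6.
\end{equation}
Let $\phi=\Theta(\psi)$, where $\Theta\in C^2$ and $|\Theta'|+|\Theta''|\le2$, and let $v=\d\theta$. At all times with $K_t\le N$, $|\log M_t|\lesssim\d$ and $|X_t|\lesssim1$,
\begin{equation}\label{eq:ito}
\d^4d\phi_t(X_t)=\d^2\Big(v_t\cdot D\phi_t+\tfrac12\Tr(A_tD^2\phi_t)+\cO\big(\kappa(1+\ell_t)\big)\Big)dt-\d^3D\phi_t^\top\tilde\Gamma_tdB_t,
\end{equation}
where $\tilde\Gamma_t=\Gamma_t+\cO(\d)$.
\end{lemma}

\begin{proof}
We have $\d^2\partial_t\psi_t=\varpi_t-\varpi_{t-\d^2}$, so the first two bounds follow from Proposition~\ref{p:cor}(ii). For $s\in[t-\d^2,t]$, the equation $F_s[\varpi_s]=a_s$, \eqref{eq:growth} and $|a_s-a_t|\lesssim\kappa$ give $|F_t[\varpi_s]-a_t|\lesssim\kappa\jx^2$. We average this over $s$. The only nonlinear term satisfies $|\cH_t(D\varpi_s)-\cH_t(D\psi_t)|\lesssim\kappa\jx^6$, which proves \eqref{eq:psi}.

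From \eqref{eq:MX} we get $dX=\d^{-2}(v-\d\tilde\mu)dt-\d^{-1}\tilde\Gamma dB$, with
\[
\tilde\mu=M(\mu^H+\mu^MH^0+\Gamma\sigma^M),\qquad\tilde\Gamma=M\big(\Gamma+H^0(\sigma^M)^\top\big).
\]
By \eqref{eq:Mcoef}, $|\tilde\mu|\lesssim1+\ell$. Since $\eta-\pi=\d X\times S/W$, we also have $\tilde\Gamma=\Gamma+\cO(\d)$. It\^o's formula, \eqref{eq:growth} and \eqref{eq:psi} now give \eqref{eq:ito}. There is no cross-variation term, because $\phi$ is $C^1$ in time.
\end{proof}

\section{Proof of the Main Theorem}\label{s:proof}

We compare the loss with the random variable
\[
\Xi=\d^2\int_0^Ta_t\,dt+\vs\big(I^+_0(h)+I^-_T(0)\big).
\]
By Proposition~\ref{p:cor} and the proof of Lemma~\ref{l:layer}(i), we have $\Xi\le C K_T^C\d^2$. In particular $u$ and $\E[I^-_T(0)]$ are finite. They are positive because $a_t>0$ and $H^0_T\neq0$. We now fix three exponents, in this order and independently of $\gamma$.
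\begin{itemize}
\item Choose $c_1$ such that $\Xi\le\frac12N^{c_1}\d^2$ on $\{K_T\le N\}$.
\item Choose $c_2$ such that Lemma~\ref{l:M}, with $\lambda=N^{c_1}\d^2$, gives $|\log M_t|\le\frac12N^{c_2}\d$.
\item Choose $c_3$ such that $b=N^{c_3}\d$ has the following property. If $K_{s\vee t}\le N$, $|t-s|\le2\tau$ and $|\log M_s|\le N^{c_2}\d$, then the ratios $S^j_s/S^j_t$, $W^0_s/W^0_t$ and $W_s/W_t^0$ lie in $[1-b/8,1+b/8]$.
\end{itemize}
For such $s$ and $t$, every admissible position $H_s$ and every $z\in\cK_t$ satisfy
\begin{equation}\label{eq:buffer}
(1-b)H_s\in\cK_t,\qquad(1-b)z\cdot S_s\le(1-b/2)W_s.
\end{equation}
Similarly, $(1-b)\cK_t\subset\cK_s$ whenever $K_{s\vee t}\le N$ and $|t-s|\le2\tau$.

\subsection{The Lower Bound on the Loss}

\begin{prop}\label{p:low}
For every strategy as in Lemma~\ref{l:id}, we have $\bar\Lambda\ge\Xi-\cO(\kappa\d^2)$ on $\{K_T\le N\}$, outside an event of probability at most $4\exp(-N^2/2)$.
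\end{prop}

\begin{proof}
If $\bar\Lambda>N^{c_1}\d^2$ there is nothing to prove. So we assume $\bar\Lambda\le N^{c_1}\d^2$. By Lemma~\ref{l:M} we may then assume that $|\log M|\le N^{c_2}\d$ on $[0,T]$.

\emph{Step 1: the two layers.} By \eqref{eq:buffer}, the path $(1-b)H$ lies in $\cK_0$ on $[0,\tau]$. Parts (iii), (ii) and (i) of Lemma~\ref{l:layer} give, in turn,
\[
\Lambda_\tau\ge\cE_0\big((1-b)H|_{[0,\tau]}\big)-\cO(\kappa\d^2)\ge\vs I^+_0((1-b)h)-\cO(\kappa\d^2)\ge\vs I^+_0(h)-\cO(\kappa\d^2).
\]
In the same way, $\Lambda_T-\Lambda_{T-\tau}\ge\vs I^-_T((1-b)H_T)-\cO(\kappa\d^2)$. By concavity, $U'(W_T)H_T\cdot S_T\le U(W_T)-U(W^c_T)\lesssim\d^2$. Hence $|H_T|\lesssim\d^2$, and
\[
\Lambda_T-\Lambda_{T-\tau}\ge\vs I^-_T(0)-\cO(\kappa\d^2).
\]

\emph{Step 2: a bounded test function.} By \eqref{eq:growth} there is an exponent $c$ such that
\begin{equation}\label{eq:far}
\psi_t(x)\ge N^c\quad\Longrightarrow\quad\tfrac12|x|^2_{Q_t}-a_t\ge N^{-c}|\Gamma_t^\top D\psi_t(x)|^2.
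\end{equation}
Since $\log(1+1/\d)=o(N)$, there is a nondecreasing $C^1$ function $\omega$ such that
\[
\omega=0\text{ on }[0,N^c],\qquad\omega=1\text{ on }[N^{c+2},\infty),\qquad\omega'\le N^{-c}(\omega+\d).
\]
Let $\Theta(0)=0$, $\Theta'=1-\omega$ and $\phi=\Theta(\psi)$. Then $0\le\phi\lesssim1$, and all derivatives of $\phi$ vanish outside a ball of radius $\cO(1)$. So \eqref{eq:ito} holds with no restriction on $X_t$. Below, $\omega$ and $\omega'$ are evaluated at $\psi_t(x)$. As $L_t\ge0$, we have $L_t(v)+(1-\omega)v\cdot D\psi\ge-(1-\omega)\cH_t(D\psi)$. Therefore, for all $x$ and $v$,
\begin{align}
\tfrac12|x|^2_{Q_t}+L_t(v)+v\cdot D\phi+\tfrac12\Tr(A_tD^2\phi)
&\ge(1-\omega)F_t[\psi]+\tfrac\omega2|x|_{Q_t}^2-\tfrac{\omega'}2|\Gamma_t^\top D\psi|^2\notag\\
&\ge a_t-\cO(\kappa)+\omega\big(\tfrac12|x|^2_{Q_t}-a_t\big)-\tfrac{\omega'}2|\Gamma_t^\top D\psi|^2\notag\\
&\ge a_t-\cO(\kappa).\label{eq:sub}
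\end{align}
The second inequality uses \eqref{eq:psi}. The third uses \eqref{eq:far}, the bound on $\omega'$, and the fact that $|x|\lesssim1$ wherever $\omega'\neq0$.

\emph{Step 3: the interior of the time interval.} Since $\e^\alpha L(\theta)=\d^2L(v)$, formula \eqref{eq:ell} gives
\[
\d^2\big(\tfrac12|X|^2_Q+L(v)\big)\le(1+\cO(\d))\,\ell.
\]
Integrate \eqref{eq:ito} over $[\tau,T-\tau]$, and use \eqref{eq:sub}, $0\le\phi\lesssim1$ and $\Lambda_T\lesssim\d^2$. This yields
\[
\Lambda_{T-\tau}-\Lambda_\tau\ge\d^2\int_\tau^{T-\tau}a_t\,dt-\cO(\kappa\d^2)-\Big|\int_\tau^{T-\tau}\d^3D\phi_t^\top\tilde\Gamma_tdB_t\Big|.
\]
The stochastic integral has quadratic variation $\cO(\d^6)$. By \eqref{eq:exp} it is $\cO(\d^3)$ outside an event of probability at most $2\exp(-N^2/2)$. The integral of $\d^2a_t$ over the two layers is $\cO(\d^4)$. Adding the bounds of Step 1 completes the proof.
\end{proof}

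\subsection{The Candidate Strategies}
Put $t_1=b\vs+\tau$ and $t_2=T-2\tau$. Until a stopping time $\rho$, the investor consumes $c=g^{-1/R}W$, so that $j(y)=0$. She trades in three phases.
\begin{enumerate}
\item[1.] On $[0,b\vs]$, $H_t=(1-t/\vs)h$. On $[b\vs,t_1]$, $H=(1-b)Z^+$, where $Z^+$ is the deterministic path from $h$ to $H^0_0$ given by Lemma~\ref{l:layer}(ii).
\item[2.] On $[t_1,t_2]$ she follows the rule \eqref{eq:fb}.
\item[3.] On $[t_2,T-\tau]$, $H$ moves at constant velocity to $(1-b)H^0_{t_2}$. On $[T-\tau,T]$, $H=(1-b)Z^-$, where $Z^-$ minimizes $\cE_{t_2}$ among the $\cK_{t_2}$-valued paths from $H^0_{t_2}$ to $0$.
\end{enumerate}
The minimizer $Z^-$ exists by the direct method and is unique by strict convexity of the quadratic term. It is therefore a measurable function of the data at time $t_2$.

Let $c_4$ be an exponent to be chosen below. We define $\rho$ as the minimum of $T$ and the first time at which one of the following occurs:
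\[
K_t>N;\qquad\Lambda_t\ge N^{c_1}\d^2;\qquad|\log M_t|\ge N^{c_2}\d;\qquad t\in[t_1,t_2]\text{ and }|X_t|\ge N^{c_4}.
\]
For $\iota>0$, the minimizer in \eqref{eq:fb} is a Lipschitz function of $q_t$. Also $D\varpi_t$ and $G_t$ are locally Lipschitz, with constants controlled by $K_t$. So the equations for $(H,W)$ have a unique strong solution up to $\rho$. The same is true for $\iota=0$ under the Lipschitz condition in Theorem~\ref{t:strat}.

If $\rho<T$, the investor switches to the following safe rule for $t>\rho$:
\[
\theta_t=-\varphi_tH_\rho,\qquad c_t=W^c_t+\tfrac14\varphi_tH_\rho\cdot S_t,\qquad\varphi_t=\min\Big\{\frac1T,\Big(\frac{H_\rho\cdot S_t}{2G_t(-H_\rho)}\Big)^{1/\alpha}\Big\},
\]
where $\varphi=1/T$ if $H_\rho=0$.

\begin{lemma}\label{l:adm}
The strategy is admissible, $W>0$, and $J^\e>-\infty$. On $\{\rho<T\}$, the consumption rate after $\rho$ and the final cash $W^c_T$ are at least $(\d/K_T)^C$.
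\end{lemma}

\begin{proof}
First let $t\le\rho\wedge b\vs$. If $h\cdot S_0\le w/2$, then $W^c_t\ge W_t-h\cdot S_t>0$. Otherwise the drift in \eqref{eq:cash} equals $h\cdot S_t/\vs+\cO(1)$, which is positive. In both cases the constraints hold.

Next let $b\vs\le t\le\rho$. Along $(1-b)Z^\pm$ we have $H\in\R_+^d$, and $W^c\ge bW/2$ by \eqref{eq:buffer}. At the remaining times, $|\eta-\pi|\lesssim\d$ while $\dist(\pi,\partial\Delta)\ge1/N$. So the constraints hold, and $W^c_t\ge\d W_t$.

After $\rho$ we have $H\in\R^d_+$, because $\varphi\le1/T$. The trading cost is at most half of the proceeds $\varphi_tH_\rho\cdot S_t$, so
\[
dW^c_t\ge\big((r_t-1)W^c_t+\tfrac14\varphi_tH_\rho\cdot S_t\big)dt.
\]
Now $W^c_\rho+H_\rho\cdot S_\rho=W_\rho\ge1/(2N)$. Also $|H_\rho|\lesssim1$, so $\varphi\ge(NK_T)^{-C}$. This gives the lower bound on $c$. For $W^c_T$, note that either $W^c_\rho\ge\d W_\rho$ or $T-\rho\ge T/2$. Before $\rho$ we have $1\lesssim c$, and on $\{\rho=T\}$ we have $1\lesssim W_T=W^c_T$. Since $K_T$ has all moments, $J^\e>-\infty$.
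\end{proof}

\subsection{The Upper Bound on the Loss}

\begin{prop}\label{p:up}
For a suitable $c_4$, outside a negligible event, $\rho=T$ and $\Lambda_T\le\Xi+\cO(\kappa\d^2)$.
\end{prop}

\begin{proof}
\emph{Step 1: the dynamics in Phase 2.} For $t\in[t_1,t_2\wedge\rho)$, the bounds \eqref{eq:growth} and \eqref{eq:psi} give $q_t=D\psi_t(X_t)+\cO(\kappa)$ and $|q_t|\lesssim1$. Compare the minimizer $v_t=\d\theta_t$ in \eqref{eq:fb} with $0$ and with a minimizer for $\iota=0$. This gives $|v_t|\lesssim1$ and $L_t(v_t)+v_t\cdot q_t=-\cH_t(q_t)+\cO(\d)$. Hence
\[
L_t(v_t)+v_t\cdot D\psi_t=-\cH_t(D\psi_t)+\cO(\kappa),\qquad\ell_t=\d^2\big(\tfrac12|X_t|_{Q_t}^2+L_t(v_t)+\cO(\d)\big).
\]
By Lemma~\ref{l:psi} with $\phi=\psi$,
\begin{equation}\label{eq:closed}
\d^4d\psi_t(X_t)=\d^2\Big(a_t-\tfrac12|X_t|^2_{Q_t}-L_t(v_t)+\cO(\kappa)\Big)dt-\d^3D\psi_t^\top\tilde\Gamma_tdB_t.
\end{equation}
The exponents hidden in $\cO(\cdot)$ depend on $c_4$. Whatever $c_4$ is, however, for small $\gamma$ and $\e$ the error term in \eqref{eq:closed} is at most $1$, and $|\tilde\Gamma|\le2N$.

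\emph{Step 2: the choice of $c_4$.} On $\{\rho\ge t_1\}$ we have $|X_{t_1}|\le N^{c_3+C}$. By \eqref{eq:growth} we can choose $c$, independently of $c_4$, so large that:
\begin{itemize}
\item $\psi_{t_1}(X_{t_1})\le N^c$ and $a_t+2\le N^c$;
\item $\psi_t(x)\le N^c$ whenever $|x|^2_{Q_t}\le4(a_t+2)$;
\item $2N^{2-c}|D\psi_t(x)|^2\le1+\frac14|x|^2_{Q_t}$ for all $x$.
\end{itemize}
Let $Y_t=\exp(N^{-c}\psi_t(X_t))$. By \eqref{eq:closed}, the drift of $Y$ is at most
\[
\d^{-2}N^{-c}Y_t\big(a_t+2-\tfrac14|X_t|^2_{Q_t}\big)\le3\d^{-2}.
\]
Therefore $\E[Y_{t_2\wedge\rho}\one_{\{\rho\ge t_1\}}]\le3+3T\d^{-2}$. Now choose $c_4>c_3+C$ such that $|x|\ge N^{c_4}$ implies $\psi_t(x)\ge N^{c+1}$. By Markov's inequality, the probability that $\rho$ is triggered by $X$ is at most $(3+3T\d^{-2})\exp(-N)$. This event is negligible. By Lemma~\ref{l:M}, so is the event that $\rho$ is triggered by $M$.

\emph{Step 3: the loss before $\rho$.} We work on $\{K_T\le N\}$ and bound the loss incurred before $\rho$ in each phase.

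On $[0,b\vs]$ we have $\ell\lesssim1$, so the loss is $\cO(b\vs)=\cO(\d^3)$. On $[b\vs,t_1]$, by Lemma~\ref{l:layer}(ii) and (iii), it is at most $\vs I_0^+(h)+\cO(\kappa\d^2)$.

In Phase 2 we integrate \eqref{eq:closed} and use $0\le\psi_t(X_t)\lesssim1$ and \eqref{eq:exp}. Outside a negligible event, the loss is at most $\d^2\int_0^Ta_tdt+\cO(\kappa\d^2)$.

On $[t_2,T-\tau]$ we have $|H-MH^0|\lesssim\d$ and $|\theta|\lesssim1/\d$. Thus $\ell\lesssim\d^2$, and the loss is $\cO(\d^4)$. On $[T-\tau,T]$, by Lemma~\ref{l:layer}(ii) and (iii), the loss is at most $\vs I^-_{t_2}(0)+\cO(\kappa\d^2)$. To replace $t_2$ by $T$, let $Z$ be the path from $H_T^0$ to $0$ given by Lemma~\ref{l:layer}(ii) at time $T$. Then $(1-b)Z$ lies in $\cK_{t_2}$ and ends at $0$, so
\[
\vs I^-_{t_2}(0)\le\cE_{t_2}((1-b)Z)+\cO(\d^4)\le\cE_T(Z)+\cO(\kappa\d^2)\le\vs I^-_T(0)+\cO(\kappa\d^2).
\]

Altogether $\Lambda_\rho\le\Xi+\cO(\kappa\d^2)<N^{c_1}\d^2$. So $\rho$ is not triggered by $\Lambda$ either, and $\rho=T$.
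\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:strat}]
We have $\bar\Lambda\ge0$ and $\Xi\le CK_T^C\d^2$. Lemma~\ref{l:id}, Proposition~\ref{p:low} and the Cauchy--Schwarz inequality therefore give
\[
V^0-V^\e(h)\ge\E[\Xi]-\cO(\kappa\d^2).
\]
For the candidate strategy, $W^c_T=W_T$ on $\{\rho=T\}$. So Lemma~\ref{l:id} gives
\[
V^0-J^\e=\E[\Lambda_\rho]+\E\Big[\one_{\{\rho<T\}}\Big(g_\rho U(W_\rho)-\int_\rho^TU(c_t)dt-U(W^c_T)\Big)\Big].
\]
We always have $\Lambda_\rho\le N^{c_1}\d^2$, and by Lemma~\ref{l:adm} the last bracket is at most $(K_T/\d)^C$. Proposition~\ref{p:up} then yields
\[
V^0-V^\e(h)\le V^0-J^\e\le\E[\Xi]+\cO(\kappa\d^2).
\]
The errors are at most $\d^{2+2\beta-C\gamma}$, with $C$ independent of $\gamma$. Taking $\gamma$ small enough proves both theorems.
\end{proof}

\subsection{The Role of Integrability}

\begin{proof}[Proof of Proposition~\ref{p:sharp}]
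(i) The proof of Proposition~\ref{p:low} does not use the moments of $K_T$. Now $K_T<\infty$ almost surely, so $\P(K_T>N)\to0$. For each constant $k$, Lemma~\ref{l:id} and Proposition~\ref{p:low} give
\[
V^0-V^\e(h)\ge\d^2\Big(\E\Big[k\wedge\int_0^Ta_tdt\Big]-o(1)\Big).
\]
Let $\e\downarrow0$ and then $k\uparrow\infty$.

(ii) By scaling, $a_t$ is a positive constant times $g_t(W^0_t)^{1-R+2m^*}k_t^{2/(2+p)}$. Moreover, $W^0_t$ is a deterministic multiple of a power of $S_t$. For $k_t=\exp(S_t)$ we get $u=\infty$, and (i) applies. For the second cost, $k_t\le1/(T-t)$ and $2/(2+p)<1$, so $u<\infty$.

It remains to bound the loss from below for the second cost. Put $\lambda=\d^{(p+2)/(p+1)}$, so that $\e^\alpha=\lambda^{p+1}$. Let $\Omega_\lambda$ be the event that $S\ge\log(1/\lambda)$ throughout $[T-\lambda,T]$. Since $S$ is a geometric Brownian motion,
\[
\P(\Omega_\lambda)\ge\exp\big(-C(\log\log(1/\lambda))^2\big)\ge1/N.
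\]
On $\Omega_\lambda$ we have $k\ge1/(2\lambda)$ on that interval.

Fix any strategy as in Lemma~\ref{l:id}. We claim that $\lambda\lesssim\bar\Lambda$ on $\Omega_\lambda$, outside a negligible event. We may assume that $S^{\pm1}$ and $(W^0)^{\pm1}$ stay below $N$, and that $\bar\Lambda\le\lambda$. By Lemma~\ref{l:M} we may then assume that $|\log M|\le1$. The target $MH^0$ stays above $h_*=N^{-3}$, and there are three cases.
\begin{itemize}
\item If $H\le h_*/2$ throughout $[T-\lambda,T]$, the first term of \eqref{eq:ell} gives $\lambda\lesssim\bar\Lambda$.
\item If $H_T\ge h_*/4$, then $1\lesssim U(W_T)-U(W_T^c)\le\bar\Lambda$.
\item Otherwise $H$ falls by at least $h_*/4$ within $[T-\lambda,T]$. By Jensen's inequality, the second term of \eqref{eq:ell} gives $\lambda=\e^\alpha\lambda^{-1}\lambda^{1-p}\lesssim\bar\Lambda$.
\end{itemize}
This proves the claim, and so $V^0-V^\e(h)\ge N^{-C}\lambda$. Since $(p+2)/(p+1)<2$, the conclusion follows by taking $\gamma$ small.
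\end{proof}

\section{Appendix}

We prove Proposition~\ref{p:cor}. In this section $x\lesssim y$ means $x\le K^Cy$, with $C$ depending only on $d$ and $\alpha$, and $\cO(\cdot)$ has the corresponding meaning. The maximizers in the definition of $\cH(q)$ satisfy $|v|\lesssim|q|^{m-1}$. Consequently,
\[
|q|^m\lesssim\cH(q)\lesssim|q|^m,\qquad|\cH(q)-\cH(q')|\lesssim(|q|+|q'|)^{m-1}|q-q'|,
\]
and $|\cH(q)-\cH'(q)|\lesssim\|L-L'\|\,|q|^m$ for two triples in $\cP_K$. We use the standard interior $W^{2,s}$ and Schauder estimates and the strong maximum principle, see \cite{GT}.

\subsection{A Priori Bounds and Existence}

\emph{Step 1: a gradient bound.} Let $\phi\in C^2$ be convex, with $f:=F[\phi]\ge0$. Take a smooth cutoff $0\le\vartheta\le1$ that equals $1$ on $B_1(x)$ and is supported in $B_2(x)$. Multiply the equation by $\vartheta^m$ and integrate the second order term by parts. Since $m\ge2$, Young's inequality absorbs the resulting term into $\frac12\int\vartheta^m\cH(D\phi)$, up to $\cO(1)$. Thus
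\begin{equation}\label{eq:int}
\int_{B_1(x)}\big(f+|D\phi|^m\big)\lesssim\jx^2.
\end{equation}
For a convex function, $|D\phi(x)|$ is at most a dimensional constant times $\int_{B_1(x)}|D\phi|$. Hence $|D\phi(x)|\lesssim\jx^{2/m}$.

\emph{Step 2: bounds for any solution.} Let $(\varpi,a)$ be a convex solution with $\min\varpi=\varpi(x_0)=0$. The equation at $x_0$ gives $a\ge\frac12|x_0|_Q^2\geq0$. By Step 1, we get $a\lesssim1$, $|x_0|\lesssim1$, and the upper bounds on $|D\varpi|$ and $\varpi$. By convexity,
\[
|D^2\varpi|\lesssim\Tr(AD^2\varpi)\le2a+2\cH(D\varpi)\lesssim\jx^2.
\]
Convexity also gives $\cH(D\varpi)\ge\frac12|x|^2_Q-a$. So $|x|^{2/m}\lesssim|D\varpi(x)|$ outside a ball of radius $\cO(1)$. Following the curve of steepest descent from $x$ for a length $|x|/2$ gives the lower bound in \eqref{eq:growth}. If $a$ were zero, we would have $\frac12\Tr(AD^2\varpi)\le\cH(D\varpi)$. The strong maximum principle would then force $\varpi\equiv0$, which is false.

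\emph{Step 3: existence.} We use the vanishing discount method. For $\rho\in(0,1]$ and a $d$-dimensional Brownian motion $B$, let
\[
\phi^\rho(x)=\inf_v\E\int_0^\infty\exp(-\rho t)\Big(\tfrac12|X_t|^2_Q+L(v_t)\Big)dt,\qquad X_t=x+\int_0^tv_sds+A^{1/2}B_t.
\]
This function is finite, nonnegative and convex, hence locally Lipschitz. By dynamic programming \cite{FS}, it is a viscosity solution of $F[\phi^\rho]=\rho\phi^\rho$. It follows that $\Tr(AD^2\phi^\rho)$ is locally bounded, so $\phi^\rho\in C^{1,1/2}_{\rm loc}$, and then $\phi^\rho\in C^{2,1/2}_{\rm loc}$. Step 1 gives $|D\phi^\rho|\lesssim\jx^{2/m}$ and $\rho\phi^\rho(0)\lesssim1$.

Let $x_k$ minimize $\phi^\rho(x)+|x|^2/k$. Then $D\phi^\rho(x_k)\to0$ as $k\to\infty$, and
\[
\tfrac12|x_k|_Q^2\le\rho\phi^\rho(0)+\cH(D\phi^\rho(x_k)).
\]
So $\phi^\rho$ attains its minimum in a ball of radius $\cO(1)$. By the Schauder estimates, along a sequence $\rho\to0$, the pair $(\phi^\rho-\min\phi^\rho,\rho\phi^\rho(0))$ converges in $C^2_{\rm loc}\times\R$. The limit is a convex solution with minimum zero.

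\subsection{Dependence on the Data}
Let $(\varpi,a)$ and $(\varpi',a')$ be convex solutions with minimum zero, for two triples at distance at most $\kappa$, where $\kappa>0$. We may assume that $\kappa\le K^{-C}$ for a large $C$, since otherwise (ii) follows from \eqref{eq:growth}. Below, $F$, $Q$, $A$ and $L$ refer to the first triple. By \eqref{eq:growth}, we have $F[\varpi']=a'+\cO(\kappa\jx^2)$. Put
\[
z=\varpi'-\varpi,\qquad\cL^v\phi=v\cdot D\phi+\tfrac12\Tr(AD^2\phi).
\]
For every $v$ and $\phi$,
\begin{equation}\label{eq:fen}
\cL^v\phi\ge F[\phi]-\tfrac12|x|_Q^2-L(v),
\end{equation}
with equality if $v$ minimizes $L(v)+v\cdot D\phi(x)$. Let $v(x)$ and $v'(x)$ be such minimizers for $\varpi$ and $\varpi'$. They will only be used at single points, so no regularity is needed. From \eqref{eq:fen} we get
\begin{equation}\label{eq:z}
\cL^{v(x)}z\ge a'-a-\cO(\kappa\jx^2),\qquad\cL^{v'(x)}z\le a'-a+\cO(\kappa\jx^2),
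\end{equation}
and
\begin{equation}\label{eq:lyap}
\max\big\{\cL^{v(x)}\varpi,\ \cL^{v'(x)}\varpi'\big\}\le K^C-K^{-C}\jx^2.
\end{equation}

\emph{Step 4: the constants.} By \eqref{eq:lyap} and \eqref{eq:growth},
\[
\cL^{v(x)}(\varpi^2)=2\varpi\cL^{v(x)}\varpi+|D\varpi|^2_A\le K^C.
\]
For $k,\nu>0$, the function $z-k\kappa\varpi-\nu\varpi^2$ attains its maximum, and at that point its image under $\cL^{v(x)}$ is nonpositive. Choose $k=\cO(1)$ so large that the terms in $\jx^2$ from \eqref{eq:z} and \eqref{eq:lyap} have a nonnegative sum. We get $a'-a\lesssim\kappa+\nu$. Letting $\nu\to0$ and exchanging the two triples gives $|a-a'|\lesssim\kappa$.

\emph{Step 5: a local estimate.} Subtracting the two equations gives $|\Tr(AD^2z)|\lesssim\jx^2(|Dz|+\kappa)$. We change variables so that $A$ becomes the identity, and rescale a ball of radius $K^{-C}\jx^{-2}$ around $x$ to unit size. The interior gradient estimate then gives
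\begin{equation}\label{eq:loc}
|Dz(x)|\lesssim\jx^2\Big(\osc_{B_1(x)}z+\kappa\Big).
\end{equation}

\emph{Step 6: doubling the variables.} For functions of $(x,y)$, consider the generator of the synchronous coupling,
\[
\mathbb L=v(x)\cdot D_x+v'(y)\cdot D_y+\tfrac12\sum_{i,j}A_{ij}(\partial_{x_i}+\partial_{y_i})(\partial_{x_j}+\partial_{y_j}).
\]
It is nonpositive on a $C^2$ function at any maximum point. Set
\[
\varrho=\jx^2+\langle y\rangle^2,\qquad E=\varpi(x)+\varpi'(y),\qquad\mathcal J=E-2\varpi\Big(\frac{x+y}2\Big).
\]
We apply \eqref{eq:fen} to $\varpi$ at the midpoint, with the control $\frac12(v(x)+v'(y))$, and we use the equality cases at $x$ and at $y$. By the convexity of $L$, the terms involving $L$ have a nonpositive sum. The quadratic terms add up to $-\frac14|x-y|_Q^2$. Together with \eqref{eq:z}, \eqref{eq:lyap} and Step 4, this gives an exponent $C_0$ such that
\begin{align*}
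\mathbb L\mathcal J&\le-\tfrac14|x-y|^2_Q+K^{C_0}\kappa\varrho,&\mathbb L\big(z(x)-z(y)\big)&\ge-K^{C_0}\kappa\varrho,\\
\mathbb LE&\le K^{C_0}-K^{-C_0}\varrho,&\mathbb L(E^2)&\le K^{C_0}.
\end{align*}
For $1\le k\le1/\kappa$ and $0<\nu\le\kappa$, the function
\[
z(x)-z(y)-\kappa\big(k\mathcal J+3K^{2C_0}E\big)-\nu E^2
\]
attains its maximum at some point $(\bar x,\bar y)$, by \eqref{eq:growth}. Applying $\mathbb L$ there and dividing by $\kappa$, we find
\[
\tfrac k4|\bar x-\bar y|^2_Q+K^{C_0}\varrho(\bar x,\bar y)\le4K^{3C_0}.
\]
So $\bar x$ and $\bar y$ lie in the ball $B_{r_0}$ of radius $r_0=2K^{C_0}$, and $|\bar x-\bar y|\lesssim k^{-1/2}$. We have $|\mathcal J|+E\lesssim\varrho$. Letting $\nu\to0$, we conclude that for all $x$ and $y$,
\begin{equation}\label{eq:osc}
z(x)-z(y)\le K^{C_1}\Big(k^{-1/2}\sup_{B_{r_0}}|Dz|+k\kappa\,\varrho(x,y)\Big),
\end{equation}
where $C_1$ does not depend on $k$.

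\emph{Step 7: conclusion.} Use \eqref{eq:osc} on $B_{r_0+1}$ and insert it into \eqref{eq:loc}. This gives
\[
\sup_{B_{r_0}}|Dz|\le K^{C_2}\Big(k^{-1/2}\sup_{B_{r_0}}|Dz|+k\kappa\Big),
\]
with $C_2$ independent of $k$. Take $k=4K^{2C_2}$, which is allowed because $\kappa$ is small. Then $\sup_{B_{r_0}}|Dz|\lesssim\kappa$, and \eqref{eq:osc} becomes $|z(x)-z(y)|\lesssim\kappa\varrho(x,y)$.

The function $z$ is nonnegative at a minimum point of $\varpi$ and nonpositive at a minimum point of $\varpi'$. Both points have norm $\cO(1)$. Hence $|z|\lesssim\kappa\jx^2$, and $|Dz|\lesssim\kappa\jx^4$ by \eqref{eq:loc}. This is the estimate in (ii). For two equal triples, letting $\kappa\to0$ gives the uniqueness in (i). Finally, the solutions are bounded in $C^{2,1/2}_{\rm loc}$ uniformly over $\cP_K$, so the estimate in (ii) implies continuity in $C^2_{\rm loc}$. \qed

\end{document}
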